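\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dom}{\operatorname{Dom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\hess}{\operatorname{Hess}}
\newcommand{\grad}{\operatorname{grad}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Cc}{C_c^{\infty}}
\newcommand{\Hmax}{H_{p,\max}}
\newcommand{\Hmin}{H_{p,\min}}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title[A Short Proof for Ornstein--Uhlenbeck Semigroups]{A Short Proof of Semigroup Generation for Generalized Ornstein--Uhlenbeck Operators on Riemannian Manifolds}
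\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P=\nabla^{\dagger}\nabla+\nabla_{(d\phi)^{\sharp}}-\nabla_X+V$ act on the sections of a Hermitian vector bundle over a complete Riemannian manifold, and let $d\mu=e^{-\phi}d\nu_g$. Milatovic and Saratchandran gave conditions under which the maximal realization of $-P$ in $L^p_\mu$, $1<p<\infty$, has the test sections as a core, generates a quasi-contractive analytic semigroup, and satisfies a coercive estimate. We prove their theorem, with the same constant, from one integration by parts formula and one weighted inequality. No earlier generation result for operators with drift is used, and all $p$ are treated at once. We also obtain their description of the domain in the scalar case without covering lemmas, harmonic coordinates or Hessian cut-off functions.
\end{abstract}

\maketitle

\section{Introduction}

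The \emph{generalized Ornstein--Uhlenbeck operator}
\[
u\mapsto-\div\grad u+\grad\phi\cdot\grad u-X\cdot\grad u+Vu
\]
on $\mathbb{R}^n$ describes a diffusion with unbounded drift and killing rate, and it is naturally studied in $L^p(\mathbb{R}^n,e^{-\phi}dx)$. For $V=0$, Metafune, Pr\"uss, Rhandi and Schnaubelt~\cite{MPRS} found conditions under which its negative generates an analytic semigroup there, with a weighted Sobolev space as domain. Kojima and Yokota~\cite{KY} admitted a potential. Sobajima and Yokota~\cite{SY}, building on~\cite{So}, then removed a growth restriction on $\div X$.

Milatovic and Saratchandran~\cite{MS} extended this theory to
\begin{equation}\label{E:P}
Pu:=\nabla^{\dagger}\nabla u+\nabla_{(d\phi)^{\sharp}}u-\nabla_Xu+Vu,
\end{equation}
where $u$ is a section of a Hermitian vector bundle over a complete Riemannian manifold. Their main result is theorem~\ref{T:1} below. Its first part asserts the core property and the generation of an analytic semigroup. To prove it, they conjugate $P$ by $e^{\phi/p}$ and apply the two main theorems of~\cite{Mil} on covariant Schr\"odinger operators with drift. The second part is a coercive estimate, which implies separation in the sense of Everitt and Giertz~\cite{EG}. It rests on a separate, lengthy estimate for $|d\phi|^2u$ (lemma 5.3 in~\cite{MS}), and the computations are written out for $p\geq2$. We are not aware of another proof of the theorem.

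In this article we stay in the weighted space. There the first two terms of~\eqref{E:P} together form a divergence-form operator, and $|d\phi|^2$ is supplied by a Hardy-type inequality with a two-line proof. This leads to proposition~\ref{P:key}, a lower bound for $P$ tested against $\chi^2|u|^{p-2}u$ in which $\chi$ is \emph{arbitrary} and the only error term is $|d\chi|^2$. The proposition replaces both~\cite{Mil} and the lemma just mentioned:
\begin{itemize}
\item $\chi=1$ gives sectoriality;
\item cut-off functions give injectivity of the maximal operator and, when $P$ is replaced by its formal adjoint, density of the range of the minimal one;
\item a power of $|d\phi|^2+\mathrm{const}$ gives the estimate for $|d\phi|^2u$.
\end{itemize}
The outside results needed are local elliptic regularity, the existence of first-order cut-off functions, and the Lumer--Phillips theorem.

The ingredients have a history. Proposition~\ref{P:key} is an inequality of Caccioppoli--Agmon type; compare~\cite{Ag}. The cut-off and duality argument goes back to Yau~\cite{Yau} and Strichartz~\cite{St}; see~\cite{BLV} for a recent account. The role of the combination $V+p^{-1}\div X$ is familiar from~\cite{MPRS,So,Mil}, and the multiplier $|u|^{p-2}u$ for $p<2$ is studied in~\cite{MSp}. The Hardy-type inequality is a form of the classical ground state transformation. The two weights in section~\ref{S:ii}, and the order in which they are used, are taken from~\cite{SY,MS}. Our contribution is to reduce all the separate estimates to lemma~\ref{L:ibp} and proposition~\ref{P:key}.

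As a supplement we reprove the second generation result of~\cite{MS}, theorem~\ref{T:2}, which identifies the domain in the scalar case. As in~\cite{MS}, this uses the $L^p$-Calder\'on--Zygmund inequality and a weighted interpolation inequality. The latter is obtained in~\cite{MS} from two covering lemmas and harmonic coordinates. We get it from the divergence theorem, modifying a vector field used by G\"uneysu and Pigola~\cite{GP2} in the unweighted case with $p\geq2$. The Feynman--Kac formula that~\cite{MS} derives from theorem~\ref{T:1} is not discussed here.

Section~\ref{S:res} fixes the notations and states the results. Section~\ref{S:pre} contains the integration by parts formula and the weighted inequality, and sections~\ref{S:i} and~\ref{S:ii} deduce the two parts of theorem~\ref{T:1}. Section~\ref{S:2}, on which nothing else depends, proves theorem~\ref{T:2}.

\section{Notations and Results}\label{S:res}

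\subsection{Basic Notations}
Throughout, $(M,g)$ is a connected, geodesically complete Riemannian $n$-manifold without boundary, with volume measure $\nu_g$ and non-negative Laplacian $\Delta=d^{\dagger}d$. We fix a Hermitian vector bundle $\E$ over $M$ and a metric covariant derivative $\nabla$ on it. A dagger marks the formal adjoint with respect to $\nu_g$, and $\omega^\sharp$ is the vector field dual to a one-form $\omega$.

Let $1<p<\infty$, $q:=p/(p-1)$ and $d\mu:=e^{-\phi}d\nu_g$. All integrals are over $M$ unless indicated, and
\[
\|u\|:=\Big(\int|u|^p\,d\mu\Big)^{1/p},\qquad (u,v):=\int\langle u,v\rangle\,d\mu .
\]

\subsection{Minimal and Maximal Realization}
The operators $\Hmin$ and $\Hmax$ in $L^p_\mu(\E)$ both act by~\eqref{E:P}. The first has domain $\Cc(\E)$. The domain of the second consists of all $u\in L^p_\mu(\E)$ for which the distribution $Pu$ lies in $L^p_\mu(\E)$.

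\subsection{Assumptions on $V$, $X$, and $\phi$}
We keep the labels of~\cite{MS}. The inequalities are pointwise, and those for endomorphisms are meant as quadratic forms.
\begin{enumerate}
\item[(V1)] $V\in L^\infty_{\loc}(\End\E)$ is fiberwise self-adjoint.
\item[(V2)] $h\leq V\leq\zeta h$, where $0\leq h\in C^1(M)$ and $\zeta\geq1$.
\item[(A1)] The function $\phi$ and the vector field $X$ are smooth and real.
\item[(A2)] $|\hess\phi|\leq\vep|d\phi|^2+C_\vep$ for each $\vep>0$, with some constant $C_\vep>0$.
\item[(A3)] $\div X-X\phi+\theta h\geq-\beta_1$, where $\theta,\beta_1\in\mathbb{R}$.
\item[(A4)] $|X|\leq\kappa(|d\phi|^2+h+\beta_2)^{1/2}$, where $\kappa,\beta_2\geq0$.
\item[(A5)] $|dh|\leq\gamma h^{3/2}+\beta_3$, where $\gamma>0$ and $\beta_3\geq0$.
\item[(A6)] $\displaystyle\delta:=1-\frac{\theta}{p}-(p-1)\gamma\Big(\frac{\kappa}{p}+\frac{\gamma}{4}\Big)>0$.
\end{enumerate}

\subsection{Statement of the Main Result}
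The following is theorem 2.1 of~\cite{MS}.

\begin{theorem}\label{T:1}
Let $1<p<\infty$. Suppose that (V1), the lower bound in (V2), and (A1)--(A4) hold.
\begin{enumerate}
\item[(i)] If $\theta<p$, then $\overline{\Hmin}=\Hmax$, and $-\Hmax$ generates a quasi-contractive analytic $C_0$-semigroup on $L^p_\mu(\E)$.
\item[(ii)] If (A5) and (A6) hold, then there is $\lambda_1>0$ such that
\begin{equation}\label{E:coercive}
\delta\,\|hu\|\leq(1+p\kappa\gamma)\,\|(\Hmax+\lambda)u\|
\end{equation}
whenever $u\in\dom(\Hmax)$ and $\lambda\geq\lambda_1$.
\end{enumerate}
\end{theorem}

\subsection{Separation Property}
For $\phi=0$ and $X=0$ we may take $\theta=\kappa=0$. Since (V2) gives $|Vu|\leq\zeta h|u|$, the estimate~\eqref{E:coercive} contains corollary 2.2 of~\cite{MS}.

\begin{cor}
Suppose that (V1), (V2) and (A5) hold, with $\gamma<2/\sqrt{p-1}$. If $u$ and $(\nabla^\dagger\nabla+V)u$ belong to $L^p(\E)$, then so does $Vu$.
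\end{cor}

\subsection{The Domain in the Scalar Case}
Let $\E=M\times\mathbb{C}$ and $\nabla=d$. We write $W^{2,p}_\mu(M)$ for the space of $u\in W^{2,p}_{\loc}(M)$ with $u,du,\hess u\in L^p_\mu$. Let $H^d$ be the restriction of $\Hmax$ to those $u\in W^{2,p}_{\loc}(M)$ for which each of $u$, $\Delta u$, $(d\phi)^\sharp u$, $Xu$, $Vu$ is in $L^p_\mu$. The Calder\'on--Zygmund inequality is the following condition on $M$, in which the norms are taken with respect to $\nu_g$:
\begin{equation}\tag{CZ}
\|\hess v\|_{L^p}\leq C(\|\Delta v\|_{L^p}+\|v\|_{L^p}),\qquad v\in\Cc(M).
\end{equation}

\begin{theorem}\label{T:2}
Suppose that $M$ satisfies (CZ), that $0\leq V\in C^1(M)$, and that (A1)--(A6) hold with $h=V$. Then $H^d=\Hmax$, so that $-H^d$ generates a quasi-contractive analytic $C_0$-semigroup, and
\[
\dom(H^d)=\{u\in W^{2,p}_\mu(M)\colon Vu\in L^p_\mu(M)\}.
\]
\end{theorem}

\begin{remark}
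In theorem 2.3 of~\cite{MS}, the manifold has bounded Ricci curvature and positive injectivity radius, and $V\geq0$ is implicit in (A5). Such a manifold is complete, and it satisfies (CZ) for all $1<p<\infty$ by~\cite{GP1}. So theorem~\ref{T:2} includes that result.
\end{remark}

\section{Preliminaries}\label{S:pre}

In this section we assume (V1) and (A1).

\subsection{Standard Facts}
Put $\div_\mu Z:=\div Z-Z\phi$ and $L:=\nabla^\dagger\nabla+\nabla_{(d\phi)^\sharp}$. The divergence theorem gives
\begin{equation}\label{E:div}
\int Zf\,d\mu=-\int f\div_\mu Z\,d\mu,\qquad (Lu,v)=(\nabla u,\nabla v),
\end{equation}
for $C^1$ vector fields $Z$ and for $f\in C^1_c(M)$, $u\in W^{2,1}_{\loc}(\E)$, $v\in C^1_c(\E)$. We write $u^*:=|u|^{p-2}u$, with the value $0$ where $u=0$, and we use three textbook results.
\begin{enumerate}
\item[(s1)] Since $M$ is complete, there are $\chi_j\in\Cc(M)$ with $0\leq\chi_j\leq1$, $|d\chi_j|\leq1/j$ and $\chi_j\to1$ pointwise.
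\item[(s2)] Let $A$ be a second-order elliptic operator with smooth coefficients and let $1<r<\infty$. If $u,Au\in L^r_{\loc}(\E)$, then $u\in W^{2,r}_{\loc}(\E)$; see section 10.3 in~\cite{Nic}.
\item[(s3)] Let $T$ be densely defined in $L^p_\mu(\E)$. Suppose that $T+1$ has dense range and that, for some $K>0$,
\[
|\IM(Tu,u^*)|\leq K\RE(Tu,u^*),\qquad u\in\dom(T).
\]
Then $T$ is closable, $\overline{T}+1$ is onto, and $-\overline T$ generates a contractive analytic $C_0$-semigroup. This is the Lumer--Phillips theorem in its sectorial form; see theorems II.3.15 and II.4.6 in~\cite{EN}, or section I.5 in~\cite{Go}.
\end{enumerate}

\subsection{Integration by Parts Formula}
We call a section \emph{regular} if it belongs to $C^1(\E)\cap W^{2,1}_{\loc}(\E)$. For regular $u$ we set
\[
dm:=|u|^p\,d\mu,\qquad a:=\frac{|\nabla u|}{|u|},\qquad b:=\frac{d|u|}{|u|},\qquad D:=a^2+(p-2)|b|^2 .
\]
The last three are defined on $\{u\neq0\}$, hence $m$-almost everywhere. As $\nabla$ is metric, $|b|\leq a$. With $c_p:=\min\{1,p-1\}$ we therefore have
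\begin{equation}\label{E:D}
D\geq(p-1)|b|^2,\qquad D\geq c_p\,a^2 .
\end{equation}
Note also that $|u|^p$ is of class $C^1$, with differential $p|u|^pb$. Finally, let
\[
Q:=V+p^{-1}\div_\mu X .
\]

\begin{lemma}\label{L:ibp}
Let $u$ be regular, let $0\leq w\in C^1(M)$, and let one of them have compact support. Then $\int wa^2\,dm<\infty$ and
\begin{equation}\label{E:ibp}
\RE(Pu,wu^*)=\int\big(wD+\langle dw,b\rangle+p^{-1}Xw\big)\,dm+(Qu,wu^*).
\end{equation}
If $u$ has compact support, then also $|(Lu,u^*)|\leq(p+1)\int a^2\,dm$.
\end{lemma}

\begin{proof}
For $0<\tau\leq1$ put $\rho:=(|u|^2+\tau)^{1/2}$ and $v_\tau:=w\rho^{p-2}u\in C^1_c(\E)$. From $\rho\,d\rho=\RE\langle\nabla u,u\rangle$ we get $|d\rho|\leq|\nabla u|$ and, by~\eqref{E:div},
\[
\RE(Lu,v_\tau)=\int w\rho^{p-2}\big(|\nabla u|^2+(p-2)|d\rho|^2\big)\,d\mu+\int\rho^{p-1}\langle dw,d\rho\rangle\,d\mu .
\]
Let $\tau\to0$. The left side tends to $\RE(Lu,wu^*)$, and the last integral tends to $\int\langle dw,b\rangle\,dm$. The first integrand is at least $c_pw\rho^{p-2}|\nabla u|^2$, so $\int wa^2\,dm<\infty$ by Fatou's lemma. Now $\nabla u=0$ almost everywhere on $\{u=0\}$, and elsewhere $\rho^{p-2}\leq|u|^{p-2}+(|u|^2+1)^{p/2}$. By dominated convergence, the first integral tends to $\int wD\,dm$.

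For the drift, $\RE\langle\nabla_Xu,u^*\rangle=p^{-1}X|u|^p$ and~\eqref{E:div} give
\[
-\RE(\nabla_Xu,wu^*)=p^{-1}\int(Xw+w\div_\mu X)\,dm ,
\]
which proves~\eqref{E:ibp}. If $w=1$, then $|\langle\nabla u,\nabla v_\tau\rangle|\leq(p+1)\rho^{p-2}|\nabla u|^2$, and the same passage to the limit proves the last assertion.
\end{proof}

\subsection{The Weighted Inequality}
We need only the following conditions, with $h$ as in (V2) and constants $\alpha>0$, $\beta\geq0$:
\begin{equation}\label{E:B}
\Delta\phi\geq-\tfrac18|d\phi|^2-\beta,\qquad Q\geq\alpha h-\beta,\qquad |X|^2\leq\beta(|d\phi|^2+h+1).
\end{equation}
Under the hypotheses of theorem~\ref{T:1}(i) they hold with $\alpha=1-\theta/p$ and $\beta$ large. Indeed, the first follows from (A2) and $|\Delta\phi|\leq\sqrt n\,|\hess\phi|$, the second from $V\geq h$ and (A3), and the third from (A4).

\begin{prop}\label{P:key}
Assume~\eqref{E:B} and put $\lambda_0:=2\beta+1$. There are constants $0<c_0\leq\frac12$ and $C_0>0$, depending only on $p,\alpha,\beta$, with the following property. If $u$ is regular, $\chi\in C^1(M)$ is real, one of them has compact support, and $\lambda\geq\lambda_0$, then
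\begin{multline}\label{E:key}
\RE\big((P+\lambda)u,\chi^2u^*\big)\\
\geq\int\Big[\chi^2\Big(\frac{|d\phi|^2}{2pq}+c_0N^2+\lambda-\lambda_0\Big)-C_0|d\chi|^2\Big]\,dm,
\end{multline}
where $N:=(a^2+|d\phi|^2+h+1)^{1/2}$.
\end{prop}

\begin{proof}
Let $w=\chi^2$. Taking $Z=(d\phi)^\sharp$ and $f=w|u|^p$ in~\eqref{E:div}, we find
\[
\int w(|d\phi|^2+\Delta\phi)\,dm=\int\langle dw+pwb,d\phi\rangle\,dm .
\]
By~\eqref{E:D}, $2p\langle b,d\phi\rangle\leq p^2|b|^2+|d\phi|^2\leq pqD+|d\phi|^2$. Together with the first condition in~\eqref{E:B}, this gives the Hardy-type inequality
\begin{equation}\label{E:hardy}
\int wD\,dm\geq\frac1{pq}\int\Big[w\big(\tfrac34|d\phi|^2-2\beta\big)-2\langle dw,d\phi\rangle\Big]\,dm .
\end{equation}
In~\eqref{E:ibp}, estimate three quarters of $\int wD\,dm$ by~\eqref{E:hardy} and the remaining quarter by $D\geq c_pa^2$. Since $pq\geq4$, $|b|\leq N$, $|d\phi|\leq N$ and $|X|\leq\beta^{1/2}N$, we obtain
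\[
\RE(Pu,wu^*)\geq\int\Big[w\Big(\frac{9|d\phi|^2}{16pq}+\frac{c_p}4a^2+\alpha h-2\beta\Big)-C_1N|dw|\Big]\,dm
\]
with $C_1:=2+\beta^{1/2}$. Put $2c_0:=\min\{1/(16pq),\,c_p/4,\,\alpha\}$. The expression in large parentheses is at least $|d\phi|^2/(2pq)+2c_0N^2-\lambda_0$. Moreover,
\[
C_1N|dw|=2C_1N|\chi||d\chi|\leq c_0\chi^2N^2+c_0^{-1}C_1^2|d\chi|^2 .
\]
Thus~\eqref{E:key} holds with $C_0:=C_1^2/c_0$.
\end{proof}

\section{Proof of Part (i) of Theorem~\ref{T:1}}\label{S:i}

\subsection{Sectoriality}
Let $T:=\Hmin+\lambda_0$ and $u\in\Cc(\E)$. The choice $\chi=1$ in~\eqref{E:key} gives $\RE(Tu,u^*)\geq c_0\int N^2\,dm$. Since $(Vu,u^*)$ is real, the last assertion of lemma~\ref{L:ibp} gives
\[
|\IM(Tu,u^*)|\leq\int\big((p+1)a^2+|X|a\big)\,dm\leq(p+1+\beta^{1/2})\int N^2\,dm .
\]
Hence $T$ satisfies the inequality in (s3).

\subsection{Injectivity}\label{SS:inj}
Let $\lambda=\lambda_0+1$, and let $u\in L^p_\mu(\E)$ be a distributional solution of $(P+\lambda)u=0$. Then $(L-\nabla_X)u=-(V+\lambda)u$ with $V$ locally bounded. Alternating (s2) with the Sobolev embedding, we reach $u\in W^{2,r}_{\loc}(\E)$ for some $r>n$, so $u$ is regular. Now use~\eqref{E:key} with the functions $\chi_j$ from (s1). As $N\geq1$,
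\[
c_0\int\chi_j^2|u|^p\,d\mu\leq C_0\,j^{-2}\|u\|^p .
\]
Letting $j\to\infty$, we see that $u=0$.

\subsection{Duality}
By~\eqref{E:div}, the formal adjoint of $P$ with respect to $\mu$ is
\[
P'=L+\nabla_X+V+\div_\mu X .
\]
This is~\eqref{E:P} with $(X,V)$ replaced by $(-X,V+\div_\mu X)$. If we also replace $p$ by $q$, then $Q$ does not change:
\[
(V+\div_\mu X)+q^{-1}\div_\mu(-X)=V+p^{-1}\div_\mu X .
\]
So~\eqref{E:B} holds for $P'$ and $q$, with the same $\alpha$ and $\beta$. A section $v\in L^q_\mu(\E)$ that annihilates the range of $T+1$ solves $(P'+\lambda)v=0$, and hence vanishes by section~\ref{SS:inj}. Thus $T+1$ has dense range.

By (s3), $-\overline{\Hmin}$ generates a quasi-contractive analytic $C_0$-semigroup, and $\overline{\Hmin}+\lambda$ is onto. The operator $\Hmax$ is closed, because $P$ maps $L^p_\mu(\E)$ continuously into distributions. Therefore $\Hmax+\lambda$ is an injective extension of the surjective operator $\overline{\Hmin}+\lambda$, and the two are equal. \hfill$\square$

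\begin{remark}
Apart from (V1) and (A1), only~\eqref{E:B} was used. In part (i), a lower bound for $\Delta\phi$ can thus replace the Hessian bound (A2).
\end{remark}

\section{Proof of Part (ii) of Theorem~\ref{T:1}}\label{S:ii}

Condition (A6) implies $\theta<p$, so part (i) and proposition~\ref{P:key} apply, with $\alpha=1-\theta/p$. Fix $\vep>0$ with $C_0(p-1)^2\vep^2\leq c_0$, and put
\[
\Lambda:=\max\{1,\;C_\vep/\vep,\;(\beta_3/\gamma)^{2/3},\;\beta_2\},\qquad U:=|d\phi|^2+\Lambda,\qquad k:=h+\Lambda .
\]
Since $|dU|\leq2|d\phi||\hess\phi|$, the conditions (A2), (A5) and (A4) give
\begin{equation}\label{E:weights}
|dU|\leq2\vep U^{3/2},\qquad|dk|\leq\gamma k^{3/2},\qquad|X|\leq\kappa(U+k)^{1/2}.
\end{equation}
Let $\lambda\geq\lambda_1:=\lambda_0+(1+\alpha)\Lambda$, let $u\in\Cc(\E)$, and write $F:=(P+\lambda)u$.

First take $\chi=U^{(p-1)/2}$ in~\eqref{E:key}. Then $C_0|d\chi|^2\leq c_0U\chi^2\leq c_0(N^2+\Lambda)\chi^2$. As $\lambda-\lambda_0\geq\Lambda$, the integrand in~\eqref{E:key} is at least $U^p/(2pq)$. By H\"older's inequality the left side is at most $\|F\|\,\|Uu\|^{p-1}$, whence
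\begin{equation}\label{E:U}
\|Uu\|\leq2pq\,\|F\| .
\end{equation}

Next take $w=k^{p-1}$ in~\eqref{E:ibp}. We have $Q+\lambda\geq\alpha k$ and $|dw|\leq(p-1)\gamma k^{1/2}w$. By~\eqref{E:D} and~\eqref{E:weights},
\begin{align*}
wD+\langle dw,b\rangle&\geq(p-1)w\big(|b|^2-\gamma k^{1/2}|b|\big)\geq-\frac{(p-1)\gamma^2}4\,wk,\\
p^{-1}|Xw|&\leq\frac{\kappa\gamma}q\,w\,k^{1/2}(U+k)^{1/2}\leq\frac{\kappa\gamma}q\,w\Big(k+\frac U2\Big).
\end{align*}
Since $\delta=\alpha-\kappa\gamma/q-(p-1)\gamma^2/4$, it follows that
\[
\delta\,\|ku\|^p\leq\RE(F,k^{p-1}u^*)+\frac{\kappa\gamma}{2q}\int Uk^{p-1}\,dm .
\]
H\"older's inequality and~\eqref{E:U} now give
\begin{equation}\label{E:k}
\delta\,\|ku\|\leq\|F\|+\frac{\kappa\gamma}{2q}\,\|Uu\|\leq(1+p\kappa\gamma)\,\|F\| .
\end{equation}
As $0\leq h\leq k$, this proves~\eqref{E:coercive} on $\Cc(\E)$. That space is a core for $\Hmax$ by part (i), and Fatou's lemma extends the estimate to $\dom(\Hmax)$. \hfill$\square$

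\section{Proof of Theorem~\ref{T:2}}\label{S:2}

\subsection{Preliminary Lemmas}
Let $U$ and $k$ be as in section~\ref{S:ii}, and put $W:=U+k\geq1$. From now on $C$ denotes constants that do not depend on the function being estimated or on the cut-off function. By (A2) and~\eqref{E:weights},
\begin{equation}\label{E:W}
|d\phi|+|X|\leq CW^{1/2},\qquad|\hess\phi|\leq CW,\qquad|dW|\leq CW^{3/2}.
\end{equation}
In the next two lemmas the norms are allowed to be infinite.

\begin{lemma}\label{L:interp}
For each $\eta>0$ there is $K_\eta>0$ such that
\[
\|W^{1/2}du\|\leq\eta\,\|\hess u\|+K_\eta\|Wu\|,\qquad u\in W^{2,p}_{\loc}(M).
\]
\end{lemma}

\begin{proof}
Suppose first that $u$ is smooth. Consider the $C^1$ section $s=(s_1,s_2):=(W^{1/2}du,Wu)$, and put $G:=|s|$, $A:=|s_2|\leq G$ and $R:=|\hess u|$. By~\eqref{E:W}, the Levi-Civita derivative of $s$ is bounded by $CW^{1/2}(R+G)$. The vector field
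\[
Z:=G^{p-2}\big(\RE(\overline{s_2}\,s_1)\big)^\sharp
\]
is homogeneous of degree $p>1$ in $s$. It is therefore of class $C^1$, and it vanishes together with its derivative where $G=0$. At such points we read $AG^{p-2}$ as $0$.

In $\div Z$, the derivative of the factor $\overline u$ in $\overline{s_2}$ contributes $W^{1/2}G^{p-2}(G^2-A^2)$. Every other term retains the factor $A$, so that
\[
|\div Z-W^{1/2}G^p|\leq CW^{1/2}AG^{p-2}(R+G),\qquad|Z|\leq AG^{p-1}.
\]
Let $\chi=\chi_j$ be as in (s1), and apply~\eqref{E:div} with $f=\chi^pW^{-1/2}$. By~\eqref{E:W}, $|df|+f|d\phi|\leq C\chi^{p-1}$. With $t:=\min\{1,p-1\}$ we obtain
\begin{align*}
\int(\chi G)^p\,d\mu&\leq C\int\chi^{p-1}AG^{p-2}(R+G)\,d\mu\\
&\leq C\int_{\supp\chi}\big(A^t(\chi G)^{p-1-t}R+A(\chi G)^{p-1}\big)\,d\mu .
\end{align*}
Both products have total degree $p$ and contain a positive power of $A$. Using Young's inequality and absorbing the terms $(\chi G)^p$, we get
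\[
\int(\chi G)^p\,d\mu\leq\int_{\supp\chi}\big(\eta^pR^p+K_\eta^pA^p\big)\,d\mu .
\]
This extends to $u\in W^{2,p}_{\loc}(M)$ by smooth approximation near $\supp\chi$. It remains to let $j\to\infty$.
\end{proof}

The second lemma, and the idea of its proof, come from section 7 of~\cite{MPRS}; compare section 8 of~\cite{MS}.

\begin{lemma}\label{L:mult}
For each $r>0$ there is $C>0$ such that
\[
\|U^rv\|\leq C\big(\|U^{r-1/2}dv\|+\|U^{r-1/2}v\|\big),\qquad v\in W^{1,p}_{\loc}(M).
\]
\end{lemma}

\begin{proof}
The field $Z:=U^{rp-1}(d\phi)^\sharp$ satisfies $|Z|\leq U^{rp-1/2}$ and, by (A2),
\[
-\div_\mu Z\geq U^{rp-1}\big(|d\phi|^2-C|\hess\phi|\big)\geq\tfrac12U^{rp}-CU^{rp-1}.
\]
For $v\in\Cc(M)$, formula~\eqref{E:div} with $f=|v|^p$ thus gives
\[
\|U^rv\|^p\leq C\int|U^rv|^{p-1}\,U^{r-1/2}(|dv|+|v|)\,d\mu ,
\]
and H\"older's inequality proves the claim. It extends by approximation to compactly supported $v\in W^{1,p}_{\loc}(M)$. For general $v$, apply it to $\chi_jv$ and use Fatou's lemma.
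\end{proof}

\subsection{Proof of Theorem~\ref{T:2}}
Put $\mathcal D:=\{u\in W^{2,p}_\mu(M)\colon Vu\in L^p_\mu(M)\}$. In view of theorem~\ref{T:1}(i) and $H^d\subset\Hmax$, it is enough to show that
\[
\dom(\Hmax)\subset\mathcal D\subset\dom(H^d).
\]

Let $u\in\Cc(M)$, $F:=(P+\lambda_1)u$ and $v:=e^{-\phi/p}u$. By the product rule and~\eqref{E:W}, both $e^{\phi/p}\hess v-\hess u$ and $e^{\phi/p}\Delta v-F$ are bounded pointwise by $C(W^{1/2}|du|+W|u|)$. Hence (CZ), applied to $v$, gives
\[
\|\hess u\|\leq C\big(\|F\|+\|W^{1/2}du\|+\|Wu\|\big).
\]
Combining this with lemma~\ref{L:interp} for small $\eta$, and then with~\eqref{E:U} and~\eqref{E:k}, we find
\[
\|\hess u\|+\|W^{1/2}du\|+\|Wu\|\leq C\|F\| .
\]
Since $\Cc(M)$ is a core for $\Hmax$, the first inclusion follows.

Now let $u\in\mathcal D$. Lemma~\ref{L:mult} with $r=1/2$, applied to $u$ and to $|du|$, shows that $U^{1/2}u$ and $U^{1/2}du$ are in $L^p_\mu$. The same lemma with $r=1$ then gives $Uu\in L^p_\mu$. Hence $Wu\in L^p_\mu$, and so $W^{1/2}du\in L^p_\mu$ by lemma~\ref{L:interp}. By~\eqref{E:W}, the functions $(d\phi)^\sharp u$ and $Xu$ are in $L^p_\mu$. So is $\Delta u$, because $|\Delta u|\leq\sqrt n\,|\hess u|$. Thus $u\in\dom(H^d)$. \hfill$\square$

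\end{document}
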